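\documentclass[12pt]{article}

\usepackage[letterpaper,textwidth=468pt,textheight=630pt,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\Si}{\Sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\id}{\operatorname{Id}}
\DeclareMathOperator{\Aut}{Aut}
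\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}
\parskip1pt

\title{Tournaments, spinors, and parity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conti and Salamon showed that the invariant spinors on $\SU(n)/T^{n-1}$
are counted by regular tournaments, and used a twisted Dirac operator to
prove that irreducible representations of a double cover of the Weyl
group occur among them with even multiplicity if $n\equiv1\pmod 4$. An
elementary proof is given, based on the fact that a tournament has an odd
number of automorphisms. It needs no Dirac operator, and is valid for all
odd $n\ge5$. Their dimension formula, character formula and eigenspace
decompositions are also recovered.
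\end{abstract}

\section*{Introduction}

The subject of this note is the space $\Xi_n$ of $\SU(n)$-invariant
spinors on the flag manifold $\FF_n=\SU(n)/T^{n-1}$, where $n\ge3$.
Artacho and Semmelmann \cite{AS} studied such spinors, for all simple
groups, by means of weights. In the unitary case the combinatorics is
that of \emph{tournaments}, or orientations of the complete graph on
$\{0,\dotsc,n-1\}$, whose relevance to $\FF_n$ goes back to Burstall and
Salamon \cite{BS}. A tournament is \emph{regular} if all its vertices
have the same out-degree. The number $\RT(n)$ of regular tournaments on
this vertex set vanishes unless $n$ is odd.

Conti and Salamon \cite{CS} found that $\dim\Xi_n=\RT(n)$, and computed
the character of a double cover $\hat\Si_n$ of the symmetric group acting
on $\Xi_n$. Their paper culminates in the theorem that \emph{every
irreducible representation of $\hat\Si_n$ has even multiplicity in
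$\Xi_n$ if $n\equiv1\pmod4$} \cite[Corollary 6.3]{CS}. To prove it, they
show that the square of the Dirac operator is a nonzero scalar on
$\Xi_n$, twist the operator to make it equivariant, and construct a
further element of the Clifford algebra that commutes with $\hat\Si_n$
and exchanges the two eigenspaces. For $n\equiv3\pmod4$ they prove
evenness for certain classes of representations \cite[Proposition 5.3,
Corollary 6.2]{CS}, and observe it for all representations when $n=7,11$.

We shall see that the theorem follows from Frobenius reciprocity. The
multiplicity of a spin representation $V$ is a sum of dimensions of
subspaces of $V$ fixed by automorphism groups of tournaments. These
groups have odd order, which forces each term to have the parity of
$\dim V$, and $\dim V$ is even. No use is made of the Dirac operator, or
of Schur's classification of spin representations. The residue of $n$
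modulo $4$ is irrelevant, so the conclusion (Theorem~\ref{thm:even})
extends to every odd $n\ge5$.

The ingredients have the following sources. The weights in
Section~\ref{sec:lines} are those of \cite{AS}. The basis of pure spinors
indexed by tournaments, and the fact that odd-order lifts of
automorphisms fix these spinors, come from \cite{CS}; we give short
proofs. That the automorphism group of a tournament has odd order is
classical \cite{Moon}, as is the evenness of $\dim V$ \cite{Schur}.
Lemma~\ref{lemma:parity} is Burnside's argument that a group of odd order
has no nontrivial real irreducible character \cite{Burnside}. Our
contribution is to apply this argument to $\Xi_n$, one isomorphism class
of tournaments at a time.

Section~\ref{sec:lines} splits $\Xi_n$ into lines,
Section~\ref{sec:weyl} describes their stabilizers, and
Section~\ref{sec:mult} completes the proof. Section~\ref{sec:dirac} is
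not needed for this purpose. It derives the two eigenspace decompositions
of \cite{CS} by a known argument from the theory of Kostant's cubic Dirac
operator.

\section{Spinors and tournaments}\label{sec:lines}

Give $\lie{su}(n)$ the scalar product $\langle X,Y\rangle=-\Tr XY$, and
let $\lie m$ be the orthogonal complement of the diagonal subalgebra
$\lie t$. This is a tangent space of $\FF_n$, of dimension $2N=n(n-1)$.
The elementary matrices $E_{ij}$ with $i\ne j$ form a basis of
$\lie m\otimes\C$, and conjugation relative to $\lie m$ sends $E_{ij}$ to
$-E_{ji}$.

A dot will denote Clifford multiplication, with the convention
$v\cdot v=-\langle v,v\rangle$. In the complex Clifford algebra of
$\lie m$ we then have
\begin{equation}\label{eqn:clifford}
E_{ij}\cdot E_{kl}+E_{kl}\cdot E_{ij}=2\delta_{il}\delta_{jk}.
\end{equation}
This algebra is the full endomorphism algebra of the spinor module
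$\Delta$, which has dimension $2^N$. To each tournament $\sT$, regular or
not, we attach the spaces
\[
W_\sT=\operatorname{Span}\{E_{ij}\mid i\to j\text{ in }\sT\},\qquad
L_\sT=\{\psi\in\Delta\mid W_\sT\cdot\psi=0\}.
\]

\begin{lemma}\label{lemma:lines}
Each $L_\sT$ is a line, and $\Delta$ is the direct sum of these $2^N$
lines. The element $X=\diag(x_0,\dotsc,x_{n-1})$ of $\lie t$ acts on
$L_\sT$ as $\sum_i d_ix_i$, where $d_i$ is the out-degree of $i$ in
$\sT$.
\end{lemma}

\begin{proof}
Set
\[
\eps_{ij}=\tfrac12(E_{ij}\cdot E_{ji}-E_{ji}\cdot E_{ij})
=E_{ij}\cdot E_{ji}-1=-\eps_{ji}.
\]
By \eqref{eqn:clifford}, $\eps_{ij}$ is an involution whose
$(+1)$-eigenspace is the kernel of $E_{ij}$. It anticommutes with
$E_{ij}$ and $E_{ji}$, and commutes with the other generators. Thus, the
$L_\sT$ are the joint eigenspaces of $N$ commuting involutions. The
invertible element $E_{ij}+E_{ji}$ changes the eigenvalue of $\eps_{ij}$
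and no other, so the $2^N$ joint eigenspaces have equal dimension, namely
one.

The lift of $\ad X$ to $\lie{spin}(\lie m)$ is
$\frac12\sum_{i<j}(x_i-x_j)\eps_{ij}$, since the commutator of this
element with $E_{kl}$ is $(x_k-x_l)E_{kl}$. On $L_\sT$ it acts as
\[
\tfrac12\sum_{i\to j}(x_i-x_j)
=\sum_i\bigl(d_i-\tfrac{n-1}2\bigr)x_i=\sum_i d_ix_i.\qedhere
\]
\end{proof}

These weights are integral, so the isotropy representation of $T^{n-1}$
lifts to $\Spin(\lie m)$. The resulting spin structure is the only one,
as $\FF_n$ is simply connected. Spinor fields are $T^{n-1}$-equivariant
functions $\SU(n)\to\Delta$, and the invariant ones are the constant
functions. Hence $\Xi_n$ is the subspace of $\Delta$ annihilated by
$\lie t$. Since $\sum d_ix_i$ vanishes on $\lie t$ exactly when the $d_i$
are all equal, we obtain the count in \cite[Corollary 2.6]{CS}:

\begin{corollary}\label{cor:dim}
$\Xi_n$ is the direct sum of the lines $L_\sT$ with $\sT$ regular. In
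particular, $\dim\Xi_n=\RT(n)$.
\end{corollary}

Another invariant metric would merely rescale the $E_{ij}$ in
\eqref{eqn:clifford}, and give the same count. For the rest of the note,
$n$ is odd and the metric is the one fixed above.

\section{The Weyl group}\label{sec:weyl}

The symmetric group $\Si_n$ acts faithfully on $\lie m$ by the isometries
$E_{ij}\mapsto E_{\sigma(i)\sigma(j)}$. As in \cite{CS}, we define
$\hat\Si_n$ to be its inverse image under the double covering
$\pi\colon\Pin(\lie m)\to\mathrm O(\lie m)$, which takes a unit vector
$v$ to the reflection in $v^\perp$. For $g\in\Pin(\lie m)$ and
$v\in\lie m$,
\begin{equation}\label{eqn:conj}
g\cdot v\cdot g^{-1}=\det(\pi(g))\,\pi(g)v.
\end{equation}
So if $\pi(g)$ maps $W_\sT$ to $W_{\sT'}$, then $g$ maps $L_\sT$ to
$L_{\sT'}$. In particular, $\hat\Si_n$ acts on $\Xi_n$, and permutes the
lines $L_\sT$ in the same way that $\Si_n$ permutes the tournaments.

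\begin{lemma}\label{lemma:stab}
The stabilizer of $L_\sT$ in $\hat\Si_n$ is $\{\pm1\}\times H_\sT$, where
$H_\sT\cong\Aut\sT$ has odd order and acts trivially on $L_\sT$.
\end{lemma}

\begin{proof}
The stabilizer is $\pi^{-1}(\Aut\sT)$. A permutation of order two
exchanges some pair of vertices, and so reverses the arrow between them.
By Cauchy's theorem, $\Aut\sT$ has odd order.

The space $W_\sT$ is isotropic and complementary to its conjugate, so the
isometries of $\lie m$ that preserve it form a copy of $\mathrm U(N)$. An
automorphism of $\sT$ acts on $W_\sT$ by a permutation matrix of odd
order, and therefore lies in $\SU(N)$. Being simply connected, $\SU(N)$
lifts isomorphically to a subgroup of $\Spin(\lie m)$. This subgroup
preserves the line $L_\sT$, and acts trivially on it because $\SU(N)$ has
no nontrivial one-dimensional representation. Take $H_\sT$ to be the
image of $\Aut\sT$ under this lift.
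\end{proof}

\begin{remark}
The character of $\Xi_n$, found in \cite[Proposition 4.6]{CS}, can be
read off at once. If $\sigma\in\Si_n$ has even order, its lifts preserve
none of the lines and have trace zero. If $\sigma$ has odd order, exactly
one of its lifts $\pm g$ has odd order. That lift belongs to $H_\sT$
whenever $\sigma$ fixes $\sT$, so its trace is the number of regular
tournaments fixed by $\sigma$.
\end{remark}

A complex representation of $\hat\Si_n$ is a \emph{spin representation}
if $-1$ acts as $-\id$. No others can occur in $\Xi_n$. The next fact is
due to Schur \cite{Schur}; we check it directly for the cover at hand.

\begin{lemma}\label{lemma:evendim}
If $n\ge5$, every spin representation $V$ has even dimension.
\end{lemma}

\begin{proof}
Let $s=(0\,1)$ and $s'=(2\,3)$. A transposition exchanges $2n-3$ pairs of
the $E_{ij}$ and fixes the rest, so its $(-1)$-eigenspace has dimension
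$2n-3$. The common $(-1)$-eigenspace of $s$ and $s'$ is the image of
$(1-s)(1-s')$. It has dimension two, being spanned over $\C$ by
$E_{02}-E_{12}-E_{03}+E_{13}$ and its transpose.

In an orthonormal basis of $\lie m$ that diagonalizes both $s$ and $s'$,
we can therefore write lifts $g,g'$ as products of $2n-3$ basis vectors
each, with two factors in common. Hence
\[
g\cdot g'=(-1)^{(2n-3)^2-2}\,g'\cdot g=-g'\cdot g.
\]
Taking determinants on $V$ gives $(-1)^{\dim V}=1$.
\end{proof}

\section{The multiplicities in
\texorpdfstring{$\Xi_n$}{Xi(n)}}\label{sec:mult}

We write $V^H$ for the subspace of a representation $V$ fixed by a
subgroup $H$.

\begin{lemma}\label{lemma:parity}
If $H\subset\hat\Si_n$ is a subgroup of odd order, then
$\dim V^H\equiv\dim V\pmod2$ for every representation $V$ of $\hat\Si_n$.
\end{lemma}

\begin{proof}
Let $\chi$ be the character of $V$, and $h\in H$. Every permutation is
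conjugate to its inverse, so $h$ is conjugate in $\hat\Si_n$ to $h^{-1}$
or to $-h^{-1}$. The latter has even order and is excluded. Thus
$\chi(h)=\chi(h^{-1})$. The elements of $H$ other than $1$ fall into
pairs $\{h,h^{-1}\}$ with $h\ne h^{-1}$, whence
\[
\abs H\dim V^H=\sum_{h\in H}\chi(h)
=\dim V+2\sum_{\{h,h^{-1}\}}\chi(h).
\]
The last sum is an algebraic integer, and the equation shows that it is
rational. It is therefore an integer, and the result follows because
$\abs H$ is odd.
\end{proof}

\begin{theorem}\label{thm:even}
Let $\sT_1,\dotsc,\sT_r$ represent the isomorphism classes of regular
tournaments of order $n$. An irreducible spin representation $V$ occurs
in $\Xi_n$ with multiplicity
\begin{equation}\label{eqn:mult}
m_V=\sum_{k=1}^r\dim V^{H_{\sT_k}}.
\end{equation}
For all odd $n\ge5$, each term is even. Consequently, every irreducible
representation of $\hat\Si_n$ has even multiplicity in $\Xi_n$.
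\end{theorem}

\begin{proof}
Group the lines of Corollary~\ref{cor:dim} into $\hat\Si_n$-orbits. The
orbit of $L_\sT$ spans the representation induced from the action on
$L_\sT$ of its stabilizer. By Frobenius reciprocity and
Lemma~\ref{lemma:stab}, the multiplicity of $V$ in this summand is
\[
\dim\Hom_{\{\pm1\}\times H_\sT}(L_\sT,V)=\dim V^{H_\sT}.
\]
This proves \eqref{eqn:mult}. Each term has the parity of $\dim V$ by
Lemma~\ref{lemma:parity}, and for $n\ge5$ it is even by
Lemma~\ref{lemma:evendim}.
\end{proof}

\begin{example}
Formula \eqref{eqn:mult} can be compared with the tables in
\cite[Section 5]{CS}. For $n=3$ there is a single isomorphism class, and
the two spin representations of dimension one each occur once. The
hypothesis $n\ge5$ is thus necessary.

For $n=5$ there is again one class, with $H_\sT$ cyclic of order $5$. The
irreducible spin characters of degrees $4$ and $6$ take the respective
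values $-1$ and $1$ on its generators. The multiplicities are
$(4-4)/5=0$ and $(6+4)/5=2$.

For $n=7$ there are three classes, with groups of order $7$, $21$ and
$3$. The spin character of degree $8$ equals $1$ on their elements of
order $7$, and $2$ on their elements of order $3$. Its multiplicity is
\[
\frac{8+6}7+\frac{8+6+14\cdot2}{21}+\frac{8+2\cdot2}3=2+2+4=8.
\]
\end{example}

\section{The Dirac operator}\label{sec:dirac}

Choose an orthonormal basis $e_1,\dotsc,e_{n^2-1}$ of $\lie{su}(n)$ whose
first $n-1$ elements span $\lie t$. The structure constants
$f_{abc}=\langle[e_a,e_b],e_c\rangle$ are totally skew-symmetric. The
Levi-Civita connection of $\FF_n$ differs from the canonical connection
by $\frac12[X,Y]_{\lie m}$. Its Dirac operator therefore acts on
invariant spinors as Clifford multiplication by
\[
D=\tfrac34B,\qquad B=\sum_{n\le a<b<c}f_{abc}\,e_a\cdot e_b\cdot e_c;
\]
see \cite[Section 3.1]{Agricola}. The element $B$ is invariant under the
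automorphisms of the Clifford algebra induced by $T^{n-1}$ and by
$\Si_n$.

Fix a regular tournament $\sT_0$, and let $\tau$ be the product of the
$\eps_{ij}$ over its arrows. This is the chirality involution. It
anticommutes with every vector of $\lie m$, and acts on $L_\sT$ as
$(-1)^q$, where $q$ is the number of arrows on which $\sT$ and $\sT_0$
differ.

The following is \cite[Proposition 6.1]{CS}. It is an instance of the
formulae of Kostant \cite{Kostant} and Agricola \cite{Agricola}, and we
prove it by passing to the whole Lie algebra, as is done in
\cite{HP,Prudhon}.

\begin{proposition}\label{prop:dirac}
Let $\mu=\frac14\sqrt{3n(n^2-1)}$. Then $D^2=\mu^2\id$ on $\Xi_n$, and
each of the eigenvalues $\pm\mu$ has multiplicity $\frac12\RT(n)$.
\end{proposition}

\begin{proof}
In the Clifford algebra of $\lie{su}(n)$, put
\[
C=\sum_{a<b<c}f_{abc}\,e_a\cdot e_b\cdot e_c,\qquad
\beta_a=\sum_{b<c}f_{abc}\,e_b\cdot e_c
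=-\tfrac12(C\cdot e_a+e_a\cdot C).
\]
The commutator with $\beta_a$ is the derivation extending $2\ad e_a$,
which annihilates $C$ by the Jacobi identity. Hence
\[
C^2\cdot e_a-e_a\cdot C^2=-2(C\cdot\beta_a-\beta_a\cdot C)=0.
\]
An even central element of a Clifford algebra is a scalar, so $C^2$
equals its component of degree zero. Since the Killing form is
$-2n\langle\,,\rangle$,
\[
C^2=\sum_{a<b<c}f_{abc}^2=-\tfrac16\sum_a\Tr\bigl((\ad e_a)^2\bigr)
=\tfrac13n(n^2-1).
\]

Because $\lie t$ is abelian, $C=B+\sum_{a<n}e_a\cdot\beta_a$. For $a<n$,
the element $\beta_a$ is twice the lift of $\ad e_a$ to
$\lie{spin}(\lie m)$. It annihilates $\Xi_n$, and commutes with the
$T^{n-1}$-invariant elements $B$, $e_b$, $\beta_b$ $(b<n)$. Moreover
$B,e_1,\dotsc,e_{n-1}$ anticommute in pairs. The same is then true of the
$n$ summands of $C$, giving
\[
\tfrac13n(n^2-1)=B^2-\sum_{a<n}\beta_a^2.
\]
This is an identity in the Clifford algebra of $\lie m$, and on $\Xi_n$
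it yields $D^2=\frac9{16}B^2=\mu^2\id$. Finally, $\tau$ anticommutes with
$D$, so it exchanges the two eigenspaces.
\end{proof}

The twisted operator of \cite[Corollary 6.2]{CS} is $A=\mu^{-1}D\tau$.

\begin{corollary}
The operator $A$ on $\Xi_n$ is $\hat\Si_n$-equivariant, and $A^2=-\id$.
Its eigenspaces give a splitting of representations
$\Xi_n=P^+\oplus P^-$, with $P^-\cong P^+\otimes\sign$.
\end{corollary}

\begin{proof}
Let $g\in\hat\Si_n$ cover $\sigma$. A transposition has determinant
$(-1)^{2n-3}=-1$ on $\lie m$, so $\det\pi(g)=\sign(\sigma)$, and $g$ is
even or odd together with $\sigma$. Thus $g\tau=\sign(\sigma)\tau g$. As
$B$ is cubic and $\sigma$-invariant, \eqref{eqn:conj} also gives
$gD=\sign(\sigma)Dg$, so $g$ commutes with $A$. From $\tau D=-D\tau$ and
Proposition~\ref{prop:dirac} we get $A^2=-\id$ and $\tau A=-A\tau$. It
follows that $\tau$ is an isomorphism from $P^+\otimes\sign$ to $P^-$.
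\end{proof}

\begin{remark}
When $n\equiv1\pmod4$, the argument in \cite{CS} passes through an
isomorphism $P^+\cong P^-$. Theorem~\ref{thm:even} neither uses nor
asserts this. It shows instead that the multiplicities are already even
in the summand of $\Xi_n$ belonging to a single isomorphism class of
tournaments.
\end{remark}

\end{document}
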